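\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathbf{RT}^2_2}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\IS}{\mathsf{I}\Sigma}
\title{Ramsey's Theorem for Pairs and the Length of Proofs from $\Sigma_2$-Collection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A proof of a $\Pi^1_1$-sentence from Weak K\"onig's Lemma and Ramsey's Theorem for pairs and two colours may be converted, in polynomial time, into a proof from $\RCA+\BS^0_2$. This was known for $\forall\Sigma^0_3$-sentences. We also show that, over collection together with the failure of the corresponding induction scheme, every $\Pi^1_1$-conservative $\Pi^1_2$-sentence may be eliminated in polynomial time.
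\end{abstract}

\maketitle

\section{Introduction}

\subsection{} An infinitary principle that yields no new theorems about numbers may still be useful, because it may yield much shorter proofs. Weak K\"onig's Lemma does not even do that: P.~H\'ajek \cite{hajek} and J.~Avigad \cite{avigad} showed how to remove it from proofs of $\Pi^1_1$-sentences in $\WKL$ at polynomial cost. We settle the corresponding question for $\RT$, \textit{Ramsey's Theorem for pairs and two colours}.

Over $\RCA$, the principle $\RT$ implies the collection scheme $\BS^0_2$, see \cite{hirst}. It is $\Pi^1_1$-conservative over the induction scheme $\IS^0_2$, see \cite{cjs}, and does not imply this scheme, see \cite{csy17}. It is conservative over $\RCA$ for $\forall\Sigma^0_2$-sentences, see \cite{py}, and over $\RCA+\BS^0_2$ for $\forall\Sigma^0_3$-sentences, see \cite{lpy}. Recently, Hwang proved that it is conservative over $\RCA+\BS^0_2$ for all $\Pi^1_1$-sentences.\footnote{We know this result from the report in \cite[Section 1.1]{patey} and have not seen its proof. We do not use it. It follows from Theorem \ref{T:main}, but we claim no priority for it, and the combinatorics of our Sections 5 and 6 may overlap with Hwang's.}

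Less is known about the length of proofs. L.A.~Ko{\l}odziejczyk, T.L.~Wong and K.~Yokoyama \cite{kwy} found a polynomial translation into $\RCA$ for proofs of $\forall\Sigma^0_2$-sentences. They also found that, over the weaker theory $\RCA^*$, the principle $\RT$ shortens proofs by a non-elementary amount. Q.~Le Hou\'erou and L.~Patey \cite{lp} obtained a polynomial translation into $\RCA+\BS^0_2$ for proofs of $\forall\Sigma^0_3$-sentences. Both translations rest on estimates for large finite sets. They replace the natural numbers by an initial segment, and this is why they apply only to sentences with few quantifiers.

We prove that \textit{$\RCA+\BS^0_2$ polynomially simulates $\WKL+\RT$ for all $\Pi^1_1$-sentences}. Our translation leaves the numbers as they are. The result is optimal in two respects: $\BS^0_2$ can not be omitted, as it follows from $\RT$, and $\Pi^1_1$ can not be replaced by $\Pi^1_2$, as $\RT$ itself is $\Pi^1_2$. Conservativity alone does not give such a bound, see Theorem \ref{T:speedup}.

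The translation consists of two forcing steps. The first one enlarges the $\Delta_2$-definable sets to a model of Weak K\"onig's Lemma without $\Sigma^0_1$-induction. The second one selects, in this model, a generic Turing ideal of sets whose jump exists. The use of Weak K\"onig's Lemma at the level of the jumps comes from D.~Belanger \cite{belanger} and from \cite{fkwy}. The idea that a formalized basis theorem gives rise to a translation of proofs is found in the work of H.~Ikari and K.~Yokoyama \cite{iy}, whose basis theorems for Ramsey's Theorem assume $\IS^0_2$ or $\BS^0_3$.

\subsection{The contents of the paper}

In Section 2, we describe the formal systems.

In Section 3, we introduce \textit{frames} and explain why a frame gives a polynomial translation of proofs.

In Section 4, we construct a frame for $\WKL^*$.

In Section 5, we prove, in $\RCA$, a combinatorial theorem on \textit{exhausted pairs}. Its proof uses an Erd\H{o}s-Rado tree whose size is bounded in advance although its labels are not.

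In Section 6, we prove, in $\WKL^*$, that a colouring that has a jump has a homogeneous set that has a jump.

In Section 7, we construct the second frame and prove the main result, Theorem \ref{T:main}.

In Section 8, we prove that, if collection holds and the corresponding induction scheme fails, conservativity always implies polynomial simulation.

Section 9 lists our conventions and the results we take from the literature.

\section{The formal systems}

\subsection{Languages and proofs} $L_1$ is the language of first-order arithmetic and $L_A$ is $L_1$ with an extra unary predicate $A$. $L_2$ is the language of second-order arithmetic, without a symbol for equality of sets, and $L_{2,A}$ is $L_2$ with the predicate $A$.

Proofs are proofs in a Hilbert calculus for $\neg,\rightarrow,\forall$. It has finitely many logical axiom schemes, finitely many equality axioms, and the rules of modus ponens and generalization. The length of a proof is its number of symbols.

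\begin{definition} A theory $U$ \emph{polynomially simulates} a theory $T$ for a class of sentences if and only if there is a polynomial time algorithm that turns every $T$-proof of a sentence from the class into a $U$-proof of the same sentence. \end{definition}

\subsection{Theories} $\RCA^*$ consists of the basic axioms of arithmetic, the axiom $\exp$ saying that exponentiation is total, $\Delta^0_0$-induction and $\Delta^0_1$-comprehension. Adding $\Sigma^0_1$-induction one obtains $\RCA$. Adding Weak K\"onig's Lemma $\mathbf{WKL}$ to these two theories one obtains $\WKL^*$ and $\WKL$.

Given $f:[\mathbb N]^2\rightarrow 2$, we call a set \textit{$i$-homogeneous} if $f$ has the value $i$ on all its two-element subsets. $\RT$ says that, for every such $f$, there are $i<2$ and an unbounded $i$-homogeneous set.

\begin{definition} $\mathit{Set}(A)$ is the sentence $\exists X\forall x[x\in X\leftrightarrow A(x)]$. For each standard $n\ge 0$ we define:
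\begin{enumerate}[\upshape (i)]
\item $\mathsf B_n$ is the $L_A$-theory $\mathsf I\Delta_0(A)+\exp+\BS_{n+1}(A)$,
\item $\mathsf R_n$ is the $L_2$-theory $\RCA^*+\BS^0_{n+1}$,
\item $\mathsf W_n$ is the $L_{2,A}$-theory $\WKL^*+\mathit{Set}(A)+{}$``the $n$-th jump $A^{(n)}$ exists'',\footnote{For jumps, see Subsection \ref{SS:jumps}.}
\item $I_n(X)$ is the induction axiom for a universal $\Sigma_{n+1}(X)$-formula.
\end{enumerate}
\end{definition}

$\mathsf R_1$ has the same theorems as $\RCA+\BS^0_2$. By Subsection \ref{SS:finite}, each of the two polynomially simulates the other.

\subsection{Replacing set quantifiers by a predicate} Let $\varphi=\forall X_1\ldots\forall X_m\,\varphi_0$ be a $\Pi^1_1$-sentence, with $\varphi_0$ arithmetical. We let $\varphi^A$ be the $L_A$-sentence obtained from $\varphi_0$ by replacing each formula $t\in X_j$ by $A(\langle j,t\rangle)$.

\begin{lemma}\label{L:predicate} The following may be done in polynomial time.
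\begin{enumerate}[\upshape (i)]
\item Given $\varphi$, find a proof of $\varphi\rightarrow\varphi^A$ in $\RCA^*+\mathit{Set}(A)$.
\item Given a proof of $\varphi^A$ from a fixed finite part of $\mathsf B_n$, find a proof of $\varphi$ in $\mathsf R_n$.
\item Given a proof of $\varphi^A$ from a fixed finite part of $\mathsf B_n+\neg I_n(A)$, find a proof of $\varphi$ in $\mathsf R_n+\exists X\neg I_n(X)$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) One fixed theorem says that every column of $A$ is a set. Apply it $m$ times, instantiate $\varphi$, and replace equivalent subformulas by recursion on $\varphi_0$.

(ii) Replace $A$ by a new set variable $Z$. The finitely many axioms become theorems of $\mathsf R_n$, with fixed proofs. Another fixed theorem says that any one column of a set may be replaced by a given set. Apply it $m$ times and find $Z$ whose columns $1,\ldots,m$ are $X_1,\ldots,X_m$. Again replace equivalent subformulas.

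(iii) Do the same, but also put a set $X$ with $\neg I_n(X)$ in column $0$ of $Z$. Then $\neg I_n(Z)$, by one more fixed theorem. \end{proof}

\section{Forcing and the length of proofs}

The method of this Section is Avigad's, see \cite{avigad} and \cite{kwy}. We give the simple version we need.

\begin{definition} Let $U$ be a theory in $L_A$ or in $L_{2,A}$. A \emph{frame} for $U$ consists of formulas $C(p)$, $q\preceq p$ and $D(p,x,\nu)$, with no other free variables, such that $U$ proves the \emph{frame axioms}:
\begin{enumerate}[\upshape (i)]
\item $C$ is non-empty and $\preceq$ is a reflexive and transitive relation on $C$,
\item if $q\preceq p$ and $D(p,x,\nu)$, then $D(q,x,\nu)$.
\end{enumerate}
Here $x$ is a number variable. The \emph{conditions} $p$ and the \emph{names} $\nu$ may be of either sort.

Let $\mathcal N$ be a countable model of $U$ with $L_A$-part $(M,A)$. A \emph{generic} is a filter $G$ of conditions meeting every dense class of conditions that is definable, with parameters, in $\mathcal N$. We define $\nu^G:=\{x\in M\mid \exists p\in G[\mathcal N\models D(p,x,\nu)]\}$, and we let $\mathcal N[G]$ be the $L_{2,A}$-structure with $L_A$-part $(M,A)$ whose sets are the $\nu^G$.

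A theory $T$ is \emph{forceable over} $U$ if and only if, for some frame, every such structure $\mathcal N[G]$ is a model of $T$. \end{definition}

Note that $\mathcal N[G]$ need not contain all sets of $\mathcal N$. Also note that, if $T$ is forceable over $U$ and $\delta$ is an $L_A$-sentence, then $T+\delta$ is forceable over $U+\delta$.

\begin{theorem}\label{T:forcing} Let $T$ be forceable over $U$ and let $T_0$ be a finite part of $T$. Then a finite part of $U$ polynomially simulates $T_0$ for $L_A$-sentences. \end{theorem}

\begin{proof} Choose, for each set variable $X$, a new name variable $\nu_X$. Define $p\Vdash\varphi$ by recursion on $\varphi$:
\begin{align*}
p\Vdash\varphi&:=\varphi,\quad\text{if $\varphi$ is an atomic formula of $L_A$},\\
p\Vdash t\in X&:=\forall q\preceq p\,\exists r\preceq q\,D(r,t,\nu_X),\\
p\Vdash\neg\varphi&:=\forall q\preceq p\,\neg(q\Vdash\varphi),\\
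p\Vdash\varphi\rightarrow\psi&:=\forall q\preceq p\,[(q\Vdash\varphi)\rightarrow(q\Vdash\psi)],\\
p\Vdash\forall x\,\varphi&:=\forall x\,(p\Vdash\varphi),\\
p\Vdash\forall X\,\varphi&:=\forall\nu_X\,(p\Vdash\varphi).
\end{align*}
Every subformula is used once, so $p\Vdash\varphi$ is found in polynomial time. We rename bound variables when necessary. The equivalence of two such variants has a proof that is found in polynomial time.

For conditions $p$, the frame axioms imply:
\begin{enumerate}[\upshape (a)]
\item if $p\Vdash\varphi$ and $q\preceq p$, then $q\Vdash\varphi$,
\item if $\forall q\preceq p\,\exists r\preceq q\,(r\Vdash\varphi)$, then $p\Vdash\varphi$,
\item if $\varphi$ is in $L_A$, then $(p\Vdash\varphi)\leftrightarrow\varphi$.
\end{enumerate}
These are proven by recursion on $\varphi$. Consider, for instance, (b) for $\varphi\rightarrow\psi$. If $q\preceq p$ forces $\varphi$, then, by (a), the conditions forcing $\psi$ are dense below $q$, and $q\Vdash\psi$ by (b) for $\psi$. Every step of the recursion is a substitution instance of one of finitely many fixed derivations. Proofs of (a), (b) and (c) therefore are found in time polynomial in the length of $\varphi$.

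Let $\varphi^*$ be the formula $\forall p[C(p)\rightarrow p\Vdash\varphi]$. Given a $T_0$-proof, we prove $\varphi^*$ for each of its lines $\varphi$.

\textit{Logical axioms and rules.} The translation commutes with substitution. For each logical scheme, $\varphi^*$ follows from (a) and (b), taken for the constituents of $\varphi$, by an instance of a fixed derivation. For example, assume $q\Vdash\neg\varphi\rightarrow\neg\psi$ and $r\preceq q$ and $r\Vdash\psi$. By (a), no $s\preceq r$ forces $\neg\psi$. So no $s\preceq r$ forces $\neg\varphi$, and $r\Vdash\varphi$, by (b). Modus ponens and generalization are immediate from the definition.

\textit{The axioms of $T_0$ and the equality axioms.} Let $\tau$ be one of these finitely many sentences and let $\mathcal N$ be a countable model of $U$. The usual induction on formulas, using (a) and (b), shows that a formula holds in $\mathcal N[G]$ if and only if some $p$ in $G$ forces it. Every condition belongs to a generic, and $\tau$ holds in every $\mathcal N[G]$. Conclude, using (b), that $\mathcal N\models\tau^*$. By the Completeness Theorem, $U\vdash\tau^*$. Fix one proof of $\tau^*$, once and for all.

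If the last line $\varphi$ is an $L_A$-sentence, obtain $\varphi$ from $\varphi^*$ by (c). We used axioms of $U$ only in the fixed proofs of the frame axioms and of the sentences $\tau^*$. \end{proof}

\section{Weak K\"onig's Lemma at the level of the jumps}

We use the forcing of S.G.~Simpson and R.L.~Smith \cite{ss}, arranged in such a way that all paths are added at once.

\begin{theorem}\label{T:wkl} For each $n$, $\mathsf W_n$ is forceable over $\mathsf B_n$. \end{theorem}

\begin{proof} Let $\mathcal N=(M,A)$ be a countable model of $\mathsf B_n$. Call its $\Delta_{n+1}(A)$-definable sets \textit{ground sets}. They form a model of $\RCA^*$ in which $A^{(n)}$ exists, see Subsection \ref{SS:jumps}. A ground set is given by a number, namely, by a pair of indices of complementary $\Sigma_{n+1}(A)$-sets.

A \textit{$k$-matrix of length $s$} is a coded function $\sigma:k\times s\rightarrow 2$. Its initial segments are its restrictions to the sets $k\times s'$, where $s'\le s$. A condition is a pair $(k,T)$, where $k\ge 1$ and $T$ is a ground set of $k$-matrices that is closed under initial segments and has members of every length. We define $(k',T')\preceq(k,T)$ if and only if $k'\ge k$ and the first $k$ rows of each member of $T'$ form a member of $T$. Names are numbers. $D((k,T),x,i)$ says that $i<k$ and $\sigma(i,x)=1$ for each $\sigma$ in $T$ of length $x+1$. This is a frame. Let $G$ be a generic.

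Given $k,s$, the conditions with at least $k$ rows and just one member of length $s$ are dense. For one may first add unrestricted rows. By $\Sigma^0_1$-collection for ground sets, some member of length $s$ has extensions of every length, and one may keep only the matrices comparable with it. So $G$ determines a function $\Gamma:M\times M\rightarrow 2$ whose restrictions $\Gamma_{k,s}$ to the sets $k\times s$ are coded. If $(k,T)\in G$, then each $\Gamma_{k,s}$ is in $T$. The sets of $\mathcal N[G]$ are the rows of $\Gamma$. Their initial segments are coded, so $\Delta^0_0$-induction holds.

We claim the following.
\begin{quote} $(*)$ Let $R$ be a ground set such that $\Gamma_{k,s}\in R$, for all $s$. There is $(k',T)$ in $G$, with $k'\ge k$, such that the first $k$ rows of each member of $T$ form a member of $R$. \end{quote}
For a condition $(k',T)$ with $k'\ge k$, let $T^R$ be the set of the members of $T$ all of whose initial segments have their first $k$ rows in $R$. If $T^R$ has members of every length, $(k',T^R)$ is an extension of $(k',T)$ with the required property. So $G$ contains either a condition with the required property, or a condition $(k',T)$ such that $T^R$ misses some length $s$. The latter is impossible, as $\Gamma_{k',s}\in T^R$. This proves $(*)$.

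\textit{Comprehension.} Let $\varphi_0(x),\varphi_1(x)$ be $\Sigma^0_1$-formulas that are complementary in $\mathcal N[G]$, with set parameters among the first $k$ rows. Write $\varphi_j(x)$ as $\exists s\,R_j(x,\Gamma_{k,s})$, where $R_j$ is a ground relation that is preserved when the matrix is made longer. Apply $(*)$ to the set of all $\sigma$ such that no $x$ below the length of $\sigma$ satisfies both $R_0(x,\sigma)$ and $R_1(x,\sigma)$, and find $p$ in $G$.

Let $(k',T)\preceq p$ be given. Add to each $\sigma$ in $T$, in all possible ways, a row $\upsilon$ such that $\upsilon(x)=j$ whenever $x$ is below the length of $\sigma$ and $R_j$ holds of $x$ and the first $k$ rows of $\sigma$. There always is such a row, and we obtain a condition extending $(k',T)$. Some condition obtained in this way is in $G$. The corresponding row of $\Gamma$ is the set $\{x\mid\varphi_1(x)\}$.

\textit{Weak K\"onig's Lemma.} Assume that row $i$ of $\Gamma$ is a binary tree with members of every length. Let $\ell(s)>s$ be an elementary strict bound for the codes of the binary strings of length at most $s$. Let $R$ be the set of all $(i+1)$-matrices $\sigma$ with the following property: if $\ell(s)$ is at most the length of $\sigma$, then there is a string of length $s$ all of whose initial segments $\tau$ satisfy $\sigma(i,\tau)=1$. Apply $(*)$ and find $p$ in $G$.

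Let $(k',T)\preceq p$ be given. Add to each $\sigma$ in $T$, in all possible ways, a row $\upsilon$ such that $\sigma(i,\tau)=1$ for each initial segment $\tau$ of $\upsilon$ whose code is below the length of $\sigma$. The result is closed under initial segments. It has a member of length $s$, as one sees by considering a member of $T$ of length $\ell(s)$. Some condition obtained in this way is in $G$. The corresponding row of $\Gamma$ is a path through the tree.

Finally, any condition may be extended by a row prescribed to be a given ground set. So $\mathcal N[G]$ contains $A,A',\ldots,A^{(n)}$. \end{proof}

\section{Exhausted pairs}

\subsection{Large families}

\begin{definition} Let $c\ge 1$ be given. A finite family $\mathcal F$ of non-empty finite sets is \emph{$c$-large} if and only if every function from $\bigcup\mathcal F$ to $c$ is constant on some member of $\mathcal F$. \end{definition}

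Note that a $c$-large family is non-empty.

\begin{lemma}\label{L:large}
\begin{enumerate}[\upshape (i)]
\item $\RCA$ proves: if $\mathcal F$ is $2c$-large and $g:\bigcup\mathcal F\rightarrow 2$, then the members of $\mathcal F$ on which $g$ is constant form a $c$-large family.
\item $\WKL$ proves: if a set $\mathcal G$ of non-empty finite sets has no finite $c$-large subfamily, then some $\chi:\mathbb N\rightarrow c$ is constant on no member of $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) Given a function $h$ into $c$, extend it to $\bigcup\mathcal F$ and find a member of $\mathcal F$ on which $2h+g$ is constant.

(ii) Consider the tree of all functions $s\rightarrow c$, where $s\in\mathbb N$, that are constant on no member of $\mathcal G$ contained in $s$. It has members of every length. Take a path. \end{proof}

\subsection{An Erd\H{o}s-Rado tree of bounded size}

Let $f:[\mathbb N]^2\rightarrow 2$, a set $Z$ and a number $d$ be given. Let $\mu_0,\mu_1$ be functions from the finite sets to $\{0,\ldots,d\}$.

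\begin{definition} An \emph{$i$-improvement} of a finite set $\rho$ is a non-empty finite set $\eta\subseteq Z$ such that $\rho<\eta$, the set $\rho\cup\eta$ is $i$-homogeneous, and $\mu_i(\rho\cup\eta)>\mu_i(\rho)$.

$\mathcal G(\rho_0,\rho_1)$ is the family of all finite sets that include both a $0$-improvement of $\rho_0$ and a $1$-improvement of $\rho_1$.

$(\rho_0,\rho_1)$ is \emph{exhausted} if and only if, for some $c\ge 1$, no finite subfamily of $\mathcal G(\rho_0,\rho_1)$ is $c$-large. \end{definition}

The tree in the next proof is modelled on the one used by Erd\H{o}s and Rado \cite{er}. Its nodes are split by finite sets rather than by points.

\begin{theorem}\label{T:exhausted} $\RCA$ proves the following. For all $f,Z,d,\mu_0,\mu_1$ as above, there exists $u$ such that, for every $g:u\rightarrow 2$, there is an exhausted pair $(\rho_0,\rho_1)$ with the property that, for each $i<2$, $\rho_i$ is an $i$-homogeneous subset of $\{x\in Z\mid x<u\;\wedge\;g(x)=i\}$. \end{theorem}

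\begin{proof} We define \textit{positions}. A position is a finite sequence, and it comes with a finite binary tree labelled by pairs of finite sets.

The empty sequence is a position. Its tree has one node, labelled $(\emptyset,\emptyset)$. Let $\pi$ be a position, let $w$ be a leaf of its tree, labelled $(\rho_0,\rho_1)$, and let $E$ be in $\mathcal G(\rho_0,\rho_1)$. Then $\pi\ast\langle(w,E)\rangle$ is a position. Its tree is obtained by giving $w$ two children $w0$ and $w1$, labelled
\[(\rho_0\cup\eta_0,\rho_1)\quad\text{and}\quad(\rho_0,\rho_1\cup\eta_1),\]
where $\eta_i$ is the least subset of $E$, in the order of the codes, that is an $i$-improvement of $\rho_i$. We say that $w$ is \textit{split by} $E$.

Note that $\mu_0(\rho_0)+\mu_1(\rho_1)$ increases from a node to each of its children and never exceeds $2d$. So a node that is split has depth less than $2d$. Define $N:=2^{2d}$ and conclude that there is no position of length $N$.

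A \textit{$c$-system of height $m$} is a finite set $S$ of positions of length at most $m$ such that:
\begin{enumerate}[\upshape (1)]
\item $S$ contains the empty position and is closed under initial segments,
\item for each $\pi$ in $S$ of length less than $m$, there is $w$ such that the family $\{E\mid\pi\ast\langle(w,E)\rangle\in S\}$ is $c$-large.
\end{enumerate}
A longest member of such a system has length $m$.

For $m\le N$, let $P(m)$ be the $\Sigma^0_1$-statement: \textit{there is a $2^{N-m}$-system of height $m$}. Note that $P(0)$ is true and $P(N)$ is false. Using $\Sigma^0_1$-induction, find $m<N$ such that $P(m)$ and not $P(m+1)$. Define $c:=2^{N-m-1}$, find a $2c$-system $S$ of height $m$, and let $u$ be greater than all elements of all sets $E$ occurring in $S$.

Let $g:u\rightarrow 2$ be given. Let $S_g$ be the set of all $\pi$ in $S$ such that $g$ is constant on each set $E$ occurring in $\pi$. By Lemma \ref{L:large}(i), $S_g$ is a $c$-system of height $m$.

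Assume that the tree of every $\pi$ in $S_g$ of length $m$ has a leaf whose label is not exhausted. For each such $\pi$ there then are a leaf $w$, labelled $(\rho_0,\rho_1)$, and a finite $c$-large family $\mathcal F\subseteq\mathcal G(\rho_0,\rho_1)$. Using $\Sigma^0_1$-collection, choose $w,\mathcal F$ for all these $\pi$ simultaneously, and add to $S_g$ the positions $\pi\ast\langle(w,E)\rangle$, where $E\in\mathcal F$. We obtain a $c$-system of height $m+1$. Contradiction.

So we may find $\pi$ in $S_g$ such that all leaves of its tree have an exhausted label. Walk through this tree, starting at the root. At a node $w$ that is split by $E$, go to $wi$, where $i$ is the constant value of $g$ on $E$. In this step, $\rho_i$ remains $i$-homogeneous and receives only elements of $Z$ at which $g$ has the value $i$, while $\rho_{1-i}$ does not change. The label of the leaf at which we arrive is as required. \end{proof}

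\section{Homogeneous sets that have a jump}

\subsection{The statement}

\begin{definition} Let $\psi=\forall X\exists Y\,\theta(X,Y)$ be a $\Pi^1_2$-sentence, with $\theta$ arithmetical. $\mathbf J_n(\psi)$ is the following $L_{2,A}$-sentence:

For all $Z,X$, if $A\le_T Z$ and $X\le_T Z$ and $Z^{(n)}$ exists, then there is $Y$ such that $\theta(X,Y)$ and $(Z\oplus Y)^{(n)}$ exists. \end{definition}

By H\'ajek's Low Basis Theorem, see Subsection \ref{SS:low}, $\mathsf W_1\vdash\mathbf J_1(\mathbf{WKL})$.

\begin{theorem}\label{T:jump} $\WKL^*$ proves: if $X'$ exists and $f:[\mathbb N]^2\rightarrow 2$ and $f\le_T X$, then there are $i<2$ and an unbounded $i$-homogeneous set $H$ such that $(X\oplus H)'$ exists. In particular, $\mathsf W_1\vdash\mathbf J_1(\RT)$. \end{theorem}

The proof takes the rest of this Section. We build two homogeneous sets side by side, as in \cite{cjs}, and we decide the jump in blocks, as in \cite{csy12}. Fix a countable model $(M,\mathcal W)$ of $\WKL^*$ and $X,f$ in $\mathcal W$ as in the Theorem.

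\subsection{An ultrafilter}

Using Subsection \ref{SS:low}, find $Q$ in $\mathcal W$ such that $Q'\in\mathcal W$ and the collection $\mathcal S:=\{Q_e\mid e\in M\}$ of the columns of $Q$ is a model of $\WKL$ containing $X$. Note that $f\in\mathcal S$ and that every $\Sigma_1(Q)$-definable relation is in $\mathcal W$.

Consider the set of all binary strings $s$, say of length $k$, for which
\[\exists z>k\,\forall e<k\,[z\in Q_e\leftrightarrow s(e)=1].\]
This is a tree in $\mathcal W$. It has a member of each length $k$, as one sees by taking $z=k+1$. Find a path, and regard it as a set $U$ in $\mathcal W$. Then
\begin{equation}\label{E:ultra}
\forall k\,\exists z>k\,\forall e<k\,[z\in Q_e\leftrightarrow e\in U].
\end{equation}
Call $Q_e$ a \textit{reservoir} if $e\in U$. By \eqref{E:ultra}, $M$ is a reservoir and every reservoir is unbounded.

\begin{lemma}\label{L:reservoir} Let $Z$ be a reservoir, let $u,c$ be in $M$ and let $\chi:M\rightarrow c$ be in $\mathcal S$. For some $j<c$, the set $Z^j:=\{z\in Z\mid z\ge u\;\wedge\;\chi(z)=j\}$ is a reservoir. \end{lemma}

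\begin{proof} Each $Z^j$ is in $\mathcal S$. The relation $Q_e=Z^j$ between $e$ and $j$ is $\Pi_1(Q)$, so it is in $\mathcal W$. By collection, find $k\ge u$ such that each $Z^j$ has an index below $k$ and $Z$ has an index in $U$ below $k$. Find $z$ as in \eqref{E:ultra}. Then $z\in Z$. Define $j:=\chi(z)$. As $z\in Z^j$, the indices of $Z^j$ below $k$ are in $U$. \end{proof}

\subsection{Deciding a block of the jump}

Let $\Theta$ be the relation used in the definition of the jump in Subsection \ref{SS:jumps}. For a finite set $\tau$, define
\[K(\tau):=\{a\mid\Theta(a,(X\oplus\tau){\restriction}2k)\},\]
where $k$ is the least number greater than all elements of $\tau$. Note that $K(\tau)\subseteq K(\tau\cup\eta)$ if $\tau<\eta$. If $H\in\mathcal W$ is unbounded, then $(X\oplus H)'$ is the union of the sets $K(\tau)$, where $\tau$ is a finite initial segment of $H$.

\begin{definition} A \emph{stage} is a triple $(\sigma_0,\sigma_1,e)$ such that $e\in U$ and, for each $i<2$, $\sigma_i$ is finite and $i$-homogeneous, $\sigma_i<Q_e$, and $f(x,z)=i$ for all $x$ in $\sigma_i$ and $z$ in $Q_e$.

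A stage $(\tau_0,\tau_1,e')$ \emph{extends} this stage if and only if $Q_{e'}\subseteq Q_e$ and, for each $i<2$, $\sigma_i\subseteq\tau_i\subseteq\sigma_i\cup Q_e$.

The stage $(\sigma_0,\sigma_1,e)$ \emph{settles $b$ on side $i$} if and only if $\sigma_i$ has an element greater than $b$ and $K(\sigma_i\cup\eta)\cap b=K(\sigma_i)\cap b$, for every finite $i$-homogeneous $\eta\subseteq Q_e$. \end{definition}

Apart from the clause $e\in U$, these notions are $\Pi_1(Q)$. So they are given by sets in $\mathcal W$. Note that extension is transitive.

\begin{lemma}\label{L:step} For every stage and every $b$, there are $i<2$ and an extension of the stage that settles $b$ on side $i$. \end{lemma}

\begin{proof} Let $(\sigma_0,\sigma_1,e)$ and $b$ be given. Define $Z:=Q_e$ and $d:=b+1$ and
\[\mu_i(\rho):=|K(\sigma_i\cup\rho)\cap b|+\varepsilon_i(\rho),\]
where $\varepsilon_i(\rho)=1$ if $\sigma_i\cup\rho$ has an element greater than $b$, and $\varepsilon_i(\rho)=0$ if not. Apply Theorem \ref{T:exhausted} in $(M,\mathcal S)$ and find $u$.

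Colour each $z\ge u$ by the string $\langle f(x,z)\rangle_{x<u}$. Using Lemma \ref{L:reservoir}, find $g:u\rightarrow 2$ and a reservoir $Z_1\subseteq Z\setminus u$ such that $f(x,z)=g(x)$ for all $x<u$ and all $z$ in $Z_1$. Let $(\rho_0,\rho_1)$ be the exhausted pair that Theorem \ref{T:exhausted} provides for $g$.

Using Lemma \ref{L:large}(ii) in $(M,\mathcal S)$, find $c$ and $\chi:M\rightarrow c$ in $\mathcal S$ such that $\chi$ is constant on no member of $\mathcal G(\rho_0,\rho_1)$. Using Lemma \ref{L:reservoir} again, find $e'$ in $U$ such that $Q_{e'}\subseteq Z_1$ and $\chi$ is constant on $Q_{e'}$.

For each $j<2$, $\rho_j$ is a $j$-homogeneous subset of $Z\cap u$, and $f(x,z)=g(x)=j$ for all $x$ in $\rho_j$ and $z$ in $Q_{e'}$. So $(\sigma_0\cup\rho_0,\sigma_1\cup\rho_1,e')$ is a stage extending the given one.

If $Q_{e'}$ included both a $0$-improvement of $\rho_0$ and a $1$-improvement of $\rho_1$, their union would be a member of $\mathcal G(\rho_0,\rho_1)$ on which $\chi$ is constant. So we may find $i<2$ such that $Q_{e'}$ includes no $i$-improvement of $\rho_i$.

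Let $\eta\subseteq Q_{e'}$ be finite and $i$-homogeneous. Then $\rho_i\cup\eta$ is $i$-homogeneous, and, therefore, $\mu_i(\rho_i\cup\eta)\le\mu_i(\rho_i)$. Neither term in the definition of $\mu_i$ decreases when $\eta$ is added. Conclude that neither term changes. The first term gives $K(\sigma_i\cup\rho_i\cup\eta)\cap b=K(\sigma_i\cup\rho_i)\cap b$. Taking $\eta=\{z\}$, where $z\in Q_{e'}$ and $z>b$, we see from the second term that $\varepsilon_i(\rho_i)=1$. So the new stage settles $b$ on side $i$. \end{proof}

\subsection{Iterating without $\Sigma^0_1$-induction}

In $(M,\mathcal W)$, a recursion may have steps only for the numbers in a proper cut. We therefore let the size of the next block be the code of everything done so far.

\begin{proof}[Proof of Theorem \ref{T:jump}] For each stage $t$ and each $b$, let $(F(t,b),s(t,b))$ be the least pair $(t',i)$ such that $t'$ extends $t$ and settles $b$ on side $i$. By Lemma \ref{L:step}, $F$ and $s$ are functions in $\mathcal W$. Fix a stage $t_0$ of the form $(\emptyset,\emptyset,e)$.

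A \textit{run} is (the code of) a finite sequence $\langle t_0,\ldots,t_k\rangle$ of stages such that, for all $j<k$,
\[t_{j+1}=F(t_j,\langle t_0,\ldots,t_j\rangle).\]
The set $R$ of all runs is in $\mathcal W$. Using $\Delta^0_0$-induction, one sees that, of any two runs, one is an initial segment of the other, and that each stage in a run extends all earlier ones. Every run $r$ has an immediate continuation $r^+$, and $r^+>r$. So $R$ is non-empty and has no greatest element. Conclude that $R$ is unbounded.

For $i<2$, let $R_i$ be the set of all runs $r$ such that $s(t,r)=i$, where $t$ is the last stage of $r$. Find $i$ such that $R_i$ is unbounded. For each run $r$, let $\sigma(r)$ be the set $\sigma_i$ of its last stage, and define $H:=\bigcup_{r\in R}\sigma(r)$. Note that $H$ is $i$-homogeneous and that each $\sigma(r)$ is an initial segment of $H$.

Let $r$ in $R_i$ be given. The last stage of $r^+$ settles $r$ on side $i$, so $\sigma(r^+)$ has an element greater than $r$. It follows that $H$ is unbounded and that, for all $x<r$, $x\in H$ if and only if $x\in\sigma(r^+)$. As $R_i$ is unbounded, $H$ is $\Delta^0_1$-definable and belongs to $\mathcal W$.

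Every finite initial segment of $H$ that includes $\sigma(r^+)$ has the form $\sigma(r^+)\cup\eta$, where $\eta$ is an $i$-homogeneous subset of the reservoir of the last stage of $r^+$. Conclude that, for all $r$ in $R_i$ and all $a<r$,
\[a\in(X\oplus H)'\leftrightarrow a\in K(\sigma(r^+)).\]
So also $(X\oplus H)'$ is $\Delta^0_1$-definable and belongs to $\mathcal W$. \end{proof}

\section{Eliminating Ramsey's Theorem in polynomial time}

\subsection{A generic Turing ideal}

Two sets that have a jump need not have a join that has a jump. The second frame selects a directed family of such sets.

\begin{theorem}\label{T:ideal} Let $\delta$ be an $L_A$-sentence and let $\psi_1,\ldots,\psi_k$ be $\Pi^1_2$-sentences such that $\mathsf W_n+\delta\vdash\mathbf J_n(\psi_j)$, for each $j$. Define $T:=\mathsf R_n+\mathit{Set}(A)+\delta+\psi_1+\cdots+\psi_k$.
\begin{enumerate}[\upshape (i)]
\item $T$ is forceable over $\mathsf W_n+\delta$.
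\item A finite part of $\mathsf B_n+\delta$ polynomially simulates $T$ for $L_A$-sentences.
\end{enumerate}
\end{theorem}

\begin{proof} (i) A condition is a set $Z$ such that $A\le_T Z$ and $Z^{(n)}$ exists. For conditions $Z_0,Z_1$ we define $Z_1\preceq Z_0$ if and only if $Z_0\le_T Z_1$. Names are sets, and $D(Z,x,Y)$ is the formula $Y\le_T Z\;\wedge\;x\in Y$. This is a frame.

Let $\mathcal N$ be a countable model of $\mathsf W_n+\delta$ and let $G$ be a generic. Note that $Y^G=Y$ if $Y$ is reducible to a member of $G$, and $Y^G=\emptyset$ if not. So the sets of $\mathcal N[G]$ are exactly the sets reducible to a member of $G$, and $A$ is one of them. For each condition $Z$, the sets reducible to $Z$ form a model of $\mathsf R_n$, see Subsection \ref{SS:jumps}. As $G$ is directed, $\mathcal N[G]\models\mathsf R_n$.

Write $\psi_j$ as $\forall X\exists Y\,\theta(X,Y)$, and let $X\le_T Z_0\in G$ be given. By $\mathbf J_n(\psi_j)$, every condition $Z\preceq Z_0$ has an extension $Z\oplus Y$ such that $\theta(X,Y)$. So $\mathcal N[G]$ contains such a set $Y$. As $\theta$ is arithmetical, $\mathcal N[G]\models\psi_j$.

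(ii) First replace a given $T$-proof by a proof from a fixed finite part of $T$, see Subsection \ref{SS:finite}. By (i) and Theorem \ref{T:forcing}, turn it into a proof from a fixed finite part of $\mathsf W_n+\delta$. By Theorems \ref{T:wkl} and \ref{T:forcing}, turn the result into a proof from a fixed finite part of $\mathsf B_n+\delta$. Each of the three steps takes polynomial time. \end{proof}

\subsection{The main result}

\begin{theorem}\label{T:main}
\begin{enumerate}[\upshape (i)]
\item $\RCA+\BS^0_2$ polynomially simulates $\WKL+\RT$ for all $\Pi^1_1$-sentences.
\item Let $S$ be any set of $L_1$-sentences that proves $\BS_2$. Then $S$ polynomially simulates $S+\WKL+\RT$ for all $L_1$-sentences.
\end{enumerate}
\end{theorem}

\begin{proof} $\mathsf W_1$ proves $\mathbf J_1(\mathbf{WKL})$ and, by Theorem \ref{T:jump}, $\mathbf J_1(\RT)$. Apply Theorem \ref{T:ideal}(ii), taking $n=1$ and taking $0=0$ for $\delta$. Conclude that a finite part of $\mathsf B_1$ polynomially simulates $\WKL+\RT+\mathit{Set}(A)$ for $L_A$-sentences.

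(i) Use Lemma \ref{L:predicate}(i) before this simulation and Lemma \ref{L:predicate}(ii) after it.

(ii) Let a proof of an $L_1$-sentence $\varphi$ be given and let $\sigma$ be the conjunction of the members of $S$ it uses. The Deduction Theorem gives, in polynomial time, a proof of $\sigma\rightarrow\varphi$ in $\WKL+\RT$. Translate it into a proof from the finite part of $\mathsf B_1$, and replace every formula $A(t)$ by $\neg\,t=t$. The finitely many axioms become theorems of $S$, with fixed proofs. Now derive $\sigma$, and then $\varphi$. \end{proof}

\subsection{Variable words and trees}

The \textit{Ordered Variable Word Theorem} $\mathbf{OVW}^0$ of Carlson and Simpson implies, over $\RCA$, the pigeonhole principle for trees $\mathbf{TT}^1$. Patey \cite{patey} proved that it is $\Pi^1_1$-conservative over $\RCA+\BS^0_2$. He did so by means of the following result, see \cite[Proposition 3.1]{patey}.

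\textit{Let $(M,Z)$ be a countable model of $\mathsf B_1$, and let $P\subseteq M$ be of PA degree over $Z'$ and such that the sets $\Delta_1$-definable in $Z\oplus P$ satisfy $\RCA^*$. Then every instance of $\mathbf{OVW}^0$ reducible to $Z$ has a solution $Y$ with $(Z\oplus Y)'\le_T P$.}

\begin{corollary} Theorem \ref{T:main} remains true if one adds $\mathbf{OVW}^0$ and $\mathbf{TT}^1$ to $\WKL+\RT$. \end{corollary}

\begin{proof} A model of $\WKL^*$ containing $Z'$ contains a set $P$ as above. So $\mathsf W_1\vdash\mathbf J_1(\mathbf{OVW}^0)$, and we may include $\mathbf{OVW}^0$ among the sentences $\psi_j$ of Theorem \ref{T:ideal}. \end{proof}

\section{Conservativity and speed-up}

Let $\mathsf V_n$ be the theory $\mathsf R_n+\exists X\neg I_n(X)$, that is, $\RCA^*+\BS^0_{n+1}+\neg\IS^0_{n+1}$. It is shown in \cite{fkwy} that conservativity over $\mathsf V_n$ always comes from a basis theorem. We repeat that argument in the form we need, and combine it with Theorem \ref{T:ideal}.

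\begin{theorem}\label{T:general} For every $n\ge 0$ and every $\Pi^1_2$-sentence $\psi$, the following statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\mathsf V_n+\psi$ is $\Pi^1_1$-conservative over $\mathsf V_n$.
\item $\mathsf W_n+\neg I_n(A)\vdash\mathbf J_n(\psi)$.
\item $\mathsf V_n$ polynomially simulates $\mathsf V_n+\psi$ for all $\Pi^1_1$-sentences.
\end{enumerate}
\end{theorem}

\begin{proof} Write $\psi$ as $\forall X\exists Y\,\theta(X,Y)$.

(i) $\Rightarrow$ (ii). It suffices to consider a countable recursively saturated model $(M,A,\mathcal W)$ of $\mathsf W_n+\neg I_n(A)$. Let $Z,X$ in $\mathcal W$ be given such that $A\le_T Z$ and $X\le_T Z$ and $Z^{(n)}$ exists. The sets reducible to $Z$ form a model of $\mathsf V_n$.

Note that the first-order theory of $(M,Z,X)$ is consistent with $\mathsf V_n+\psi$. If not, $\mathsf V_n+\psi$ proves $\forall Z\forall X\neg\gamma(Z,X)$, for some arithmetical $\gamma$ true of our $Z,X$. By (i), so does $\mathsf V_n$, and this fails in the model just mentioned.

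It follows that the theory of $(M,Z,X)$ is consistent with the recursive theory saying, of a new predicate $Y$, that $\theta(X,Y)$ holds and $Z\oplus Y$ satisfies $\mathsf B_n$. As $(M,Z,X)$ is countable and recursively saturated, it has an expansion to a model of this theory, see \cite[Chapter 15]{kaye}. Fix such $Y\subseteq M$.

Using Theorem \ref{T:wkl}, find a countable model $(M,\mathcal W^*)$ of $\WKL^*$ that contains $Z\oplus Y$ and in which $(Z\oplus Y)^{(n)}$ exists. Both $\mathcal W$ and $\mathcal W^*$ contain $X$, $Z$ and $Z^{(n)}$, and $\Sigma_1$-induction fails for $Z^{(n)}$. By the Isomorphism Theorem, see Subsection \ref{SS:iso}, there is an isomorphism $h$ from $(M,\mathcal W^*)$ onto $(M,\mathcal W)$ fixing $X$ and $Z$. Conclude that, in $(M,\mathcal W)$, $\theta(X,h(Y))$ holds and $(Z\oplus h(Y))^{(n)}$ exists.

\smallskip
(ii) $\Rightarrow$ (iii). Apply Theorem \ref{T:ideal}(ii), taking $\neg I_n(A)$ for $\delta$. Note that $\mathit{Set}(A)+\delta$ proves $\exists X\neg I_n(X)$, and use Lemma \ref{L:predicate}(i) and (iii).

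\smallskip
(iii) $\Rightarrow$ (i). Obvious. \end{proof}

The failure of induction is essential here. In particular, Theorem \ref{T:main} is not an instance of a general fact about conservative extensions of $\RCA+\BS^0_2$.

\begin{theorem}\label{T:speedup} For every $n$, there is a $\Pi^1_2$-sentence $\psi$ such that $\mathsf R_n+\psi$ is $\Pi^1_1$-conservative over $\mathsf R_n$, while no primitive recursive function bounds the increase in length caused by eliminating $\psi$ from proofs of $\Pi^1_1$-sentences. \end{theorem}

\begin{proof} The set of all $\psi$ for which there is such a primitive recursive bound is $\Sigma_2$. It is included in the set of all $\psi$ that are $\Pi^1_1$-conservative over $\mathsf R_n$. The latter set is $\Pi_2$-complete, see Subsection \ref{SS:iso}. So the inclusion is proper. \end{proof}

\section{Conventions and quoted results}

\subsection{Coding} We identify a number $k$ with $\{0,\ldots,k-1\}$. Inside a model, \textit{finite} means: coded by a number. Sequences are coded in such a way that a proper extension of a sequence has a greater code. For sets $\rho,\eta$, we write $\rho<\eta$ if every element of $\rho$ is smaller than every element of $\eta$. The $e$-th \textit{column} of $Q$ is $Q_e:=\{x\mid\langle e,x\rangle\in Q\}$, and $X\oplus Y:=\{2x\mid x\in X\}\cup\{2y+1\mid y\in Y\}$. The string $X{\restriction}k$ consists of the first $k$ values of the characteristic function of $X$.

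$\RCA^*$ proves $\Sigma^0_1$-collection, see \cite{ss}. It also proves that each $X{\restriction}k$ exists, that every non-empty set has a least element, and that every non-empty bounded set has a greatest element.

\subsection{Jumps}\label{SS:jumps} $Y\le_T X$, or: \textit{$Y$ is reducible to $X$}, means that $Y$ is $\Delta_1(X)$-definable with number parameters. In $\RCA^*$, this relation is expressed by one formula and is transitive.

Fix an elementary relation $\Theta(a,s)$ between numbers and binary strings, preserved when $s$ is made longer, such that $\exists k\,\Theta(a,X{\restriction}k)$ is a universal $\Sigma_1(X)$-formula. The \textit{jump} of $X$ is $X':=\{a\mid\exists k\,\Theta(a,X{\restriction}k)\}$. We say that $X^{(n)}$ \textit{exists} if the first $n$ iterated jumps of $X$ are sets.

The following facts are standard, see \cite{hp}, \cite{belanger} and \cite{fkwy}.
\begin{enumerate}[\upshape (i)]
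\item Assume that $X^{(n)}$ exists in a model $(M,\mathcal W)$ of $\RCA^*$. Then the $\Sigma_{n+1}(X)$-definable sets are the $\Sigma_1(X^{(n)})$-definable sets, $(M,X)\models\mathsf B_n$, and $Y^{(n)}$ exists for each $Y\le_T X$.
\item Assume $(M,X)\models\mathsf B_n$. Then the $\Delta_1(X)$-definable sets form a model of $\mathsf R_n$, and the $\Delta_{n+1}(X)$-definable sets form a model of $\RCA^*$ in which $X^{(n)}$ exists.
\end{enumerate}

\subsection{Finitely many axioms suffice}\label{SS:finite} Each of the theories $\RCA^*$, $\RCA$, $\mathsf R_n$ and $\RCA+\BS^0_2$ has a finite part from which one may derive any given axiom in time polynomial in the length of that axiom. One takes the instances of the schemes for partial truth definitions, together with enough axioms to prove the compositional clauses for these definitions and the existence of joins. The Tarski equivalence for a given formula then is derived in polynomial time, by recursion on the formula. See \cite[Section 3]{pudlak} and \cite{avigad}.

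\subsection{Low models of Weak K\"onig's Lemma}\label{SS:low} We use H\'ajek's \textit{Low Basis Theorem} \cite{hajek} in the form recalled in \cite[Section 2]{patey}: \textit{if $(M,X)$ is a countable model of $\mathsf B_1$, then every infinite binary tree reducible to $X$ has a path $P$ such that $(X\oplus P)'$ is $\Delta_2(X)$-definable.}

We also use that, \textit{in a model of $\WKL$, every set $X$ is a column of a set $Q$ whose columns form a model of $\WKL$}, see \cite[Section VIII.2]{simpson}.

Now let $(M,\mathcal W)$ be a countable model of $\RCA^*$ containing $X$ and $X'$. Applying the first result countably many times, one finds a model $(M,\mathcal S_0)$ of $\WKL$ such that $X\in\mathcal S_0\subseteq\mathcal W$ and every member of $\mathcal S_0$ has its jump in $\mathcal W$. Applying the second result in $(M,\mathcal S_0)$, one finds the set $Q$ used in Section 6.

\subsection{Two theorems on collection}\label{SS:iso} The following results of M.~Fiori-Carones, L.A.~Ko{\l}odziejczyk, T.L.~Wong and K.~Yokoyama \cite{fkwy} are used only in Section 8.

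\textit{The Isomorphism Theorem.} Let $(M,\mathcal X)$ and $(M,\mathcal Y)$ be countable models of $\WKL^*$ such that $\Sigma_1$-induction fails for some set in $\mathcal X\cap\mathcal Y$. Given finitely many sets in $\mathcal X\cap\mathcal Y$, there is an isomorphism between the two models that fixes each of these sets.

\textit{The complexity of conservativity.} For each $n\ge 0$, the set of all $\Pi^1_2$-sentences that are $\Pi^1_1$-conservative over $\mathsf R_n$ is $\Pi_2$-complete.

\begin{thebibliography}{99}

\bibitem{avigad} J.~Avigad, Formalizing forcing arguments in subsystems of second-order arithmetic, \textit{Ann. Pure Appl. Logic} 82 (1996), 165--191.

\bibitem{belanger} D.R.~Belanger, Conservation theorems for the cohesiveness principle, preprint.

\bibitem{cjs} P.A.~Cholak, C.G.~Jockusch and T.A.~Slaman, On the strength of Ramsey's theorem for pairs, \textit{J. Symbolic Logic} 66 (2001), 1--55.

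\bibitem{csy12} C.T.~Chong, T.A.~Slaman and Y.~Yang, $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs, \textit{Adv. Math.} 230 (2012), 1060--1077.

\bibitem{csy17} C.T.~Chong, T.A.~Slaman and Y.~Yang, The inductive strength of Ramsey's Theorem for Pairs, \textit{Adv. Math.} 308 (2017), 121--141.

\bibitem{er} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on classifications of subsets of a given set, \textit{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{fkwy} M.~Fiori-Carones, L.A.~Ko{\l}odziejczyk, T.L.~Wong and K.~Yokoyama, An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion, arXiv:2112.10876.

\bibitem{hajek} P.~H\'ajek, Interpretability and fragments of arithmetic, in: \textit{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993, 185--196.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak, \textit{Metamathematics of First-Order Arithmetic}, Springer, 1993.

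\bibitem{hirst} J.L.~Hirst, \textit{Combinatorics in Subsystems of Second Order Arithmetic}, Ph.D. thesis, Pennsylvania State University, 1987.

\bibitem{iy} H.~Ikari and K.~Yokoyama, Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic, arXiv:2601.07569.

\bibitem{kaye} R.~Kaye, \textit{Models of Peano Arithmetic}, Oxford University Press, 1991.

\bibitem{kwy} L.A.~Ko{\l}odziejczyk, T.L.~Wong and K.~Yokoyama, Ramsey's theorem for pairs, collection, and proof size, \textit{J. Math. Log.} 24 (2024).

\bibitem{lp} Q.~Le Hou\'erou and L.~Patey, Largeness notions and polytime translation for $\forall\Sigma^0_3$-consequences of $\mathsf{RT}^2_2$, arXiv:2602.11906.

\bibitem{lpy} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama, $\Pi^0_4$ conservation of Ramsey's theorem for pairs, arXiv:2404.18974.

\bibitem{patey} L.~Patey, The first-order part of the Ordered Variable Word theorem, arXiv:2610.27643.

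\bibitem{py} L.~Patey and K.~Yokoyama, The proof-theoretic strength of Ramsey's theorem for pairs and two colors, \textit{Adv. Math.} 330 (2018), 1034--1070.

\bibitem{pudlak} P.~Pudl\'ak, The lengths of proofs, in: \textit{Handbook of Proof Theory}, Elsevier, 1998, 547--637.

\bibitem{simpson} S.G.~Simpson, \textit{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{ss} S.G.~Simpson and R.L.~Smith, Factorization of polynomials and $\Sigma^0_1$ induction, \textit{Ann. Pure Appl. Logic} 31 (1986), 289--306.

\end{thebibliography}
\end{document}
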